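\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PFR}{\textsf{PFR}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\vspan}{Span}
\DeclareMathOperator{\Est}{Est}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of algorithmic PFR]{A short proof of the algorithmic\\ Polynomial Freiman--Ruzsa theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the algorithmic Polynomial Freiman--Ruzsa theorem of Castro-Silva, Bri\"et, Arunachalam, Dutt, and Gur. Given samples from and queries to a set $A\subseteq\F_2^n$ with doubling constant~$K$, our algorithm finds a subspace of size at most~$|A|$ such that $\poly(K)$ of its translates cover~$A$. For fixed~$K$, it uses $O(\log|A|)$ samples and $\widetilde O(\log|A|)$ queries, and runs in time $O(n^3)$.

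The proof needs neither quadratic Fourier analysis nor entropy. We choose a subspace that maximizes a simple score, and show that $O(\log K)$ random elements of this subspace suffice to test membership in it. The algorithm guesses these elements.
\end{abstract}

\maketitle

\section{Introduction}

A nonempty set $A\subseteq\F_2^n$ is closed under addition up to a shift precisely when it is a coset of a subspace. Theorems of Freiman--Ruzsa type describe what remains of this fact when we only know that $A$ has \emph{doubling constant}~$K$, meaning that $|A+A|\le K|A|$. Ruzsa~\cite{Ruzsa} proved that such a set is covered by boundedly many cosets of a subspace no larger than~$A$, and recorded Marton's conjecture that polynomially many cosets suffice. This \emph{Polynomial Freiman--Ruzsa} (\PFR) conjecture was settled by Gowers, Green, Manners, and Tao~\cite{GGMT}.

\begin{theorem}[\PFR]\label{thm:pfr}
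If $A\subseteq\F_2^n$ is nonempty and $|A+A|\le K|A|$, then $A$ is covered by at most $2K^{12}$ translates of some subspace $V\le\F_2^n$ with $|V|\le|A|$.
\end{theorem}

\subsection{Algorithmic PFR}
Suppose that we can draw independent uniform elements of~$A$ (\emph{samples}) and evaluate $\one_A$ at points of our choice (\emph{queries}). Castro-Silva, Bri\"et, Arunachalam, Dutt, and Gur~\cite{CBADG} showed that a subspace as in Theorem~\ref{thm:pfr} can then be found efficiently, up to a polynomial loss in the number of translates. We give a short proof of their theorem, in the following slightly stronger form.

\begin{theorem}[Algorithmic \PFR]\label{thm:main}
For every $K\ge1$ there is a randomized algorithm with the following guarantee. Given samples from and queries to a nonempty set $A\subseteq\F_2^n$ with $|A+A|\le K|A|$, it outputs with probability at least~$2/3$ a basis of a subspace $V\le\F_2^n$ such that $|V|\le|A|$ and $A$ is covered by at most $2^{10}K^{49}$ translates of~$V$.

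Write $\ell=\log(4|A|)$ and $Q=(2K)^{O(\log 2K)}$. The algorithm can be implemented with either
\begin{itemize}
\item[(a)] $Q\ell$ samples, $Q\ell\log\ell$ queries and time $Qn\ell^2$; or
\item[(b)] $O(\ell+K)$ samples, $4^KQ\ell\log\ell$ queries and time $4^KQn\ell^2$.
\end{itemize}
It does not need to know $|A|$.
\end{theorem}

For fixed $K$, the bounds in \cite[Theorem~1.2]{CBADG} are $O(\log|A|)$ samples, $\widetilde O(\log^2|A|)$ queries and time $\widetilde O(n^4)$. With the dependence on $K\ge2$ made explicit, that paper obtains $O(\log|A|+K)$ samples, $2^{2K+O(\log^2K)}\log^2|A|\log\log|A|$ queries and time $K^{O(\log K)}n^4\log n+2^{2K+O(\log^2K)}n^3\log n$. Since $\ell\le n+2$, version~(b) meets or improves each of these bounds.\footnote{The full version of~\cite{ACDG} states an $\Omega(n^2)$ lower bound on classical queries. By Theorem~\ref{thm:main}, such a bound cannot apply to algorithms that also receive $O(\log|A|)$ samples. Note that a sample carries up to $n$ bits of information, whereas a query carries one.} The number of translates can also be put in the form $2K^C$ (Remark~\ref{rem:smallK}).

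Two approaches to this theorem were known. The proof in~\cite{CBADG}, which builds on~\cite{ACDG,BC}, passes to a dense model of~$A$, encodes the resulting Freiman isomorphism as a function that correlates with a quadratic phase, and applies a Quadratic Goldreich--Levin algorithm. That algorithm is obtained by dequantizing the stabilizer learning protocol of Chen, Gong, Ye, and Zhang~\cite{CGYZ}. This route is surveyed in~\cite{BCDG}, and Peng~\cite{Peng} adapts it to inputs of unknown size. More recently, Arunachalam, Dutt, Grewal, and Gupte~\cite{ADGG} made the entropy-decrement proof of Theorem~\ref{thm:pfr} algorithmic, by maintaining samplers for a recursively defined family of distributions.

Both approaches yield more than we prove here. The first gives algorithms for quadratic Fourier analysis, and the second runs in time $\poly(n,K)$, whereas our dependence on~$K$ is quasipolynomial. Our aim is a direct proof of Theorem~\ref{thm:main}. As in~\cite{CBADG}, we take the existential Theorem~\ref{thm:pfr} as given. The only other result from additive combinatorics that we quote is a bound on $|\vspan(A)|$ (Theorem~\ref{thm:span}), which is also used in~\cite{CBADG} and serves only to bound the costs.

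\subsection{Learning the best subspace}
Let $A\subseteq\F_2^n$ be any nonempty set, and let $\mu$ be the distribution of $a+a'$ for independent uniform $a,a'\in A$. For a subspace $V\le\F_2^n$ and a point $x\in\F_2^n$, put
\begin{equation}\label{eq:g}
g_V(x):=\Pr_{a\in A,\,v\in V}[a+v+x\in A]=\frac{|A|}{|V|}\,\mu(x+V),
\qquad \rho(V):=g_V(0).
\end{equation}
Thus $\mu(V)$ is large when $A$ is concentrated on few cosets of~$V$, and $\rho(V)$ is large when $A$ is dense in those cosets. We define the \emph{score} of $V$ to be
\begin{equation}\label{eq:score}
\sigma(V):=\mu(V)\rho(V)=\frac{|A|\,\mu(V)^2}{|V|}.
\end{equation}
Theorem~\ref{thm:pfr} provides a subspace of score $1/\poly(K)$. The core of our proof is that a subspace of \emph{maximal} score can be learned exactly, with no assumption on doubling.

\begin{theorem}[Learning the best subspace]\label{thm:learn}
Let $0<\tau\le1$, let $d\ge2$ be an integer and put $t=\lceil2\log(80/\tau)\rceil$. There is a randomized algorithm \textsc{FindSubspace}$(\tau,d)$ with the following guarantee. Suppose that $A\subseteq\F_2^n$ is nonempty with $\dim\vspan(A)\le d$, and that $H$ is a subspace of maximal score with $\sigma(H)\ge\tau$. Then the algorithm outputs a basis of~$H$ with probability at least~$\tau^t/2$.

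It uses $\poly(1/\tau)\,d$ samples, $\poly(1/\tau)\,d\log d$ queries and time $\poly(1/\tau)\,d^2n$. All queried points and all output vectors lie in $\vspan(A)$.
\end{theorem}

The idea is as follows. Since enlarging $H$ does not raise its score, the function $g_H$ is less than half as large off~$H$ as it is on~$H$. So $g_H$ is a membership test for~$H$. Since shrinking $H$ does not raise its score either, the $\mu$-samples that land in~$H$ are not concentrated on any hyperplane of~$H$. It follows that just $t$ of them span a subspace~$W$ for which $g_W$ is uniformly close to~$g_H$. We draw $t$ samples and hope that they all lie in~$H$. If they do, we can test further samples for membership in~$H$, and those that pass will span~$H$.

These ingredients have precedents. Aiming for a subspace that scores at least as well as its neighbors is the analogue of the local maximizers of~\cite{CGYZ}, which are also central to~\cite{CBADG}. Exploiting an extremal choice in this way is familiar from Petridis's proof of Pl\"unnecke's inequality~\cite{Petridis}. Making a logarithmic number of guesses and then averaging over a span is Rackoff's device for proving the Goldreich--Levin theorem~\cite{GL}; see \cite[Section~2.5]{Goldreich}. Replacing a convolution by an average over a few random shifts is in the spirit of Croot and Sisask~\cite{CS}, whose method was made algorithmic in~\cite{BRTW}. Our contribution is the observation that, for the score~\eqref{eq:score}, these ideas can be applied directly to the set~$A$.

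\subsection{Structure of the paper}
Section~\ref{sec:max} establishes the properties of subspaces of maximal score. Section~\ref{sec:find} proves Theorem~\ref{thm:learn}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\subsection{Notation}
We write $\log$ for the binary logarithm, and all implied constants are absolute. A \emph{hyperplane} of a subspace is a subspace of index~$2$ in it. We put $V^\perp=\{\xi\in\F_2^n:\xi\cdot v=0\text{ for all }v\in V\}$ and $\widehat f(\xi)=\E_{x\in\F_2^n}f(x)(-1)^{\xi\cdot x}$. We use Hoeffding's inequality in the following form: the average of $M$ independent $\{0,1\}$-valued random variables differs from its mean by at least~$\varepsilon$, in a given direction, with probability at most $e^{-2\varepsilon^2M}$.

\section{Subspaces of maximal score}\label{sec:max}

Throughout this section, $A\subseteq\F_2^n$ is a nonempty set and $H\le\F_2^n$ is a subspace of maximal score.

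\begin{lemma}[Local optimality]\label{lem:local}
The following hold.
\begin{itemize}
\item[(i)] If $x\in H$ then $g_H(x)=\rho(H)$. If $x\notin H$ then $g_H(x)\le(\sqrt2-1)\rho(H)$.
\item[(ii)] Every hyperplane $H'$ of $H$ satisfies $\mu(H')\le\mu(H)/\sqrt2$.
\item[(iii)] $H\le\vspan(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
By~\eqref{eq:score}, every subspace $V$ satisfies
\[
\mu(V)\le\mu(H)\sqrt{|V|/|H|}.
\]
For $x\notin H$, the choice $V=H\cup(x+H)$ gives $\mu(x+H)\le(\sqrt2-1)\mu(H)$, and (i) follows from~\eqref{eq:g}. The choice $V=H'$ gives~(ii). Finally, $V=H\cap\vspan(A)$ has $\mu(V)=\mu(H)>0$, so $|V|\ge|H|$. This gives~(iii).
\end{proof}

Part~(i) is our membership test. The next lemma shows that a few elements of~$H$ suffice to run it.

\begin{lemma}[Uniform approximation]\label{lem:approx}
Let $W$ be the span of $t$ independent samples from $\mu$ conditioned on~$H$. Then
\[
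\E\Big[\max_{x\in\F_2^n}|g_W(x)-g_H(x)|\Big]\le2^{-t/2}.
\]
\end{lemma}

\begin{proof}
Put $\nu(\xi)=2^n\,\widehat{\one_A}(\xi)^2/|A|$. By Parseval's identity, $\nu$ is a probability distribution on~$\F_2^n$ and
\[
\Pr_{a\in A}[a+x\in A]=\sum_{\xi\in\F_2^n}\nu(\xi)(-1)^{\xi\cdot x}.
\]
Averaging over a coset of a subspace $V$ gives $g_V(x)=\sum_{\xi\in V^\perp}\nu(\xi)(-1)^{\xi\cdot x}$. Since $W\le H$, we have $H^\perp\le W^\perp$, and therefore
\[
\max_x|g_W(x)-g_H(x)|\le\nu(W^\perp\setminus H^\perp).
\]
A fixed $\xi\notin H^\perp$ belongs to $W^\perp$ only if all $t$ samples lie in the hyperplane $\{h\in H:\xi\cdot h=0\}$ of~$H$. By Lemma~\ref{lem:local}(ii), this has probability at most $2^{-t/2}$. Summing over~$\xi$ with weights $\nu(\xi)$ proves the lemma.
\end{proof}

\section{Finding a subspace of maximal score}\label{sec:find}

The algorithm \textsc{FindSubspace}$(\tau,d)$ uses the parameters
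\[
t=\lceil2\log(80/\tau)\rceil,\qquad N=\lceil4(d+3)/\tau\rceil,\qquad M=\lceil200\tau^{-2}\ln(16(N+1))\rceil.
\]
All its random choices are made independently. A sample from~$\mu$ costs two samples from~$A$.
\begin{enumerate}
\item Draw $w_1,\dots,w_t$ from~$\mu$, and let $W$ be their span.
\item Draw $x_1,\dots,x_N$ from~$\mu$.
\item Draw uniform $a_1,\dots,a_M\in A$ and $v_1,\dots,v_M\in W$. For every $x\in\{0,x_1,\dots,x_N\}$, compute
\[
\Est(x)=\frac1M\sum_{j=1}^M\one_A(a_j+v_j+x).
\]
\item Output a basis of the span of those $x_i$ for which $\Est(x_i)\ge\frac23\Est(0)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:learn}]
Since $\mu(H)$ and $\rho(H)$ are probabilities whose product is at least~$\tau$, each is at least~$\tau$. In particular, $w_1,\dots,w_t$ all lie in~$H$ with probability at least~$\tau^t$. Condition on this event, and consider the following three statements.
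\begin{itemize}
\item \emph{We have $|g_W(x)-g_H(x)|\le\tau/20$ for all $x\in\F_2^n$.} As $2^{-t/2}\le\tau/80$, Lemma~\ref{lem:approx} and Markov's inequality show that this fails with probability at most~$1/4$.

\item \emph{We have $|\Est(x)-g_W(x)|\le\tau/20$ for all $x\in\{0,x_1,\dots,x_N\}$.} Given $W$ and the~$x_i$, each $\Est(x)$ is an average of $M$ independent bits with mean $g_W(x)$. By Hoeffding's inequality, the statement fails with probability at most $2(N+1)e^{-\tau^2M/200}\le1/8$.

\item \emph{The points $x_i$ that lie in $H$ span $H$.} If not, then $H$ has a hyperplane $H'$ such that no $x_i$ lies in $H\setminus H'$. Lemma~\ref{lem:local}(ii) gives $\mu(H\setminus H')\ge(1-1/\sqrt2)\mu(H)\ge\tau/4$, and by Lemma~\ref{lem:local}(iii) there are at most $2^d$ hyperplanes. So the statement fails with probability at most $2^de^{-\tau N/4}\le e^{-3}<1/8$.
\end{itemize}
Hence all three hold with conditional probability at least~$1/2$. Suppose that they do, and write $\rho=\rho(H)$. Every computed value $\Est(x)$ is within $\tau/10\le\rho/10$ of $g_H(x)$. By Lemma~\ref{lem:local}(i),
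\[
\Est(x_i)\ge0.9\rho\ \text{ if }x_i\in H,\qquad
\Est(x_i)\le0.52\rho\ \text{ if }x_i\notin H,
\]
while the threshold $\frac23\Est(0)$ lies between $0.6\rho$ and $0.74\rho$. Step~(4) therefore keeps exactly those $x_i$ that lie in~$H$, and outputs a basis of~$H$.

The algorithm takes $2t+2N+M$ samples and makes at most $(N+1)M$ queries. Every vector it handles lies in $\vspan(A)$. Each query point is formed in time $O(n)$ once the $v_j$ have been drawn, which takes time $O(Mtn)$, and the Gaussian elimination in Step~(4) takes time $O(Ndn)$. The stated bounds follow.
\end{proof}

\section{Proof of the algorithmic PFR theorem}\label{sec:proof}

To deduce Theorem~\ref{thm:main}, we repeat \textsc{FindSubspace} and select a good output. We first need a value for~$d$ and, for version~(b), a way of producing samples from queries. As in~\cite{CBADG}, we pass to the span of a few samples and control its size with the following result of Even-Zohar \cite[Theorem~2]{EZ}. It is stated there for the affine span, which has at least half the size of the linear span.

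\begin{theorem}[Freiman--Ruzsa theorem]\label{thm:span}
There is an absolute constant $C_0$ such that every nonempty $A\subseteq\F_2^n$ with $|A+A|\le K|A|$ satisfies $|\vspan(A)|\le C_04^K|A|$.
\end{theorem}

\subsection{Localization and covering}

\begin{lemma}[Localization]\label{lem:localize}
There is an algorithm that, given samples from a nonempty set $A\subseteq\F_2^n$, outputs a basis of a subspace $U\le\vspan(A)$ such that $|A\cap U|\ge\frac34|A|$ with probability at least~$0.98$. It uses $O(D)$ samples and time $O(D^2n)$, where $D=1+\dim\vspan(A)$ need not be known.
\end{lemma}

\begin{proof}
For $m=128,256,512,\dots$, draw $m$ fresh samples and let $U$ be their span. Stop as soon as $\dim U\le m/8$. This happens at the latest once $m\ge8D$, which gives the costs.

Call a subspace \emph{poor} if it contains fewer than $\frac34|A|$ elements of~$A$. Within a round, as long as the span of the samples so far is poor, the next sample raises its dimension with conditional probability at least~$1/4$. If the final span is poor, then so are all the earlier ones. Hence round~$m$ returns a poor subspace with probability at most $\Pr[\mathrm{Bin}(m,1/4)\le m/8]\le e^{-m/32}$. These bounds sum to less than~$0.02$.
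\end{proof}

The second part of the next lemma is Ruzsa's covering argument~\cite{Ruzsa}.

\begin{lemma}[Score and covering]\label{lem:cover}
Let $A\subseteq\F_2^n$ be nonempty with $|A+A|\le K|A|$, and let $B\subseteq A$ satisfy $|B|\ge|A|/2$. Define $\mu$ and $\sigma$ with respect to~$B$.
\begin{itemize}
\item[(i)] Some subspace has score at least $1/(8K^{24})$.
\item[(ii)] For every subspace $V$, the set $A$ meets at most $2K/\mu(V)$ cosets of~$V$.
\end{itemize}
\end{lemma}

\begin{proof}
Two points have their sum in~$V$ exactly when they lie in the same coset of~$V$. Therefore
\begin{equation}\label{eq:collision}
\mu(V)=\sum_{Z\in\F_2^n/V}\Big(\frac{|B\cap Z|}{|B|}\Big)^2.
\end{equation}
If $V$ is the subspace given by Theorem~\ref{thm:pfr} for~$A$, then this sum has at most $2K^{12}$ nonzero terms, so $\mu(V)\ge1/(2K^{12})$ by Cauchy--Schwarz. Since $|B|/|V|\ge1/2$, part~(i) follows from~\eqref{eq:score}.

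For any $V$, identity~\eqref{eq:collision} shows that some coset $Z$ satisfies $|B\cap Z|\ge\mu(V)|B|\ge\mu(V)|A|/2$. If $a_1,\dots,a_k\in A$ lie in distinct cosets of~$V$, then the sets $a_i+(B\cap Z)$ are disjoint subsets of $A+A$. Thus $k\mu(V)|A|/2\le K|A|$, which proves~(ii).
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\tau=1/(8K^{24})$, let $t$ be as in Theorem~\ref{thm:learn}, and put $R=\lceil6\tau^{-t}\rceil=(2K)^{O(\log2K)}$. The algorithm is as follows.
\begin{enumerate}
\item Obtain $U$ from Lemma~\ref{lem:localize}, and put $B=A\cap U$ and $d=2+\dim U$. From now on, $\mu$, $\rho$ and $\sigma$ are defined with respect to~$B$.
\item Run \textsc{FindSubspace}$(\tau,d)$ on $B$ independently $R$ times.
\item For each resulting subspace $V'$, estimate the probabilities $\mu(V')$ and $\rho(V')$ empirically, using $O(\tau^{-2}\log R)$ trials for each. Select a subspace $V'$ for which both estimates are at least $3\tau/4$, and abort if there is none.
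\item Delete $\lceil\log(2/\tau)\rceil$ vectors from the basis of~$V'$, or all of them if there are fewer. Output the remaining vectors, and let $V$ be their span.
\end{enumerate}

\emph{Correctness.} With probability at least~$0.98$ we have $|B|\ge\frac34|A|$. Assume this from now on. By Lemma~\ref{lem:cover}(i), a subspace~$H$ of maximal score has $\sigma(H)\ge\tau$, and hence $\mu(H),\rho(H)\ge\tau$. By Theorem~\ref{thm:learn}, Step~(2) misses~$H$ with probability at most $(1-\tau^t/2)^R\le e^{-3}<0.05$. By Hoeffding's inequality, all $2R$ estimates in Step~(3) are accurate to within~$\tau/4$ with probability at least~$0.95$.

Suppose that $H$ is found and that the estimates are accurate. Then $H$ is eligible in Step~(3), so some $V'$ is selected, and it satisfies $\mu(V'),\rho(V')\ge\tau/2$. By~\eqref{eq:g},
\[
|V'|=\frac{|B|\,\mu(V')}{\rho(V')}\le\frac{2|A|}{\tau}.
\]
Step~(4) therefore returns a subspace~$V$ with $|V|\le|A|$ and of index at most $4/\tau$ in~$V'$. By Lemma~\ref{lem:cover}(ii), the set $A$ meets at most $4K/\tau$ cosets of~$V'$. It is thus covered by at most $16K/\tau^2=2^{10}K^{49}$ translates of~$V$.

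\emph{Complexity.} By Theorem~\ref{thm:span} we have $\dim\vspan(A)=O(\ell+K)$. So Step~(1) takes $O(\ell+K)$ samples and time $O((\ell+K)^2n)$, and $d=O(\ell+K)$. By Theorem~\ref{thm:learn}, and since each trial in Step~(3) takes time $O(dn)$, the remaining steps need at most $Q\ell$ samples from~$B$, at most $Q\ell\log\ell$ queries to~$B$, and time $Qn\ell^2$. All queried points lie in~$U$, so a query to~$B$ is just a query to~$A$.

The samples from~$B$ are produced by rejection sampling, in one of two ways.
\begin{itemize}
\item[(a)] Draw samples from $A$ until one lies in~$U$. Each attempt costs one sample and succeeds with probability at least $\alpha=3/4$.
\item[(b)] Draw uniform elements of $U$ until one lies in~$A$. Each attempt costs one query and, by Theorem~\ref{thm:span}, succeeds with probability at least $\alpha=3/(4C_04^K)$.
\end{itemize}
In both cases an attempt takes time $O(dn)$. The number $s\le Q\ell$ of samples needed from~$B$ is determined by $K$ and~$d$. We abort after a total of $100s/\alpha$ attempts, which by Markov's inequality happens with probability at most~$0.01$. This gives the bounds in (a) and~(b) in the worst case. The total probability of failure is at most $0.02+0.05+0.05+0.01<1/3$.
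\end{proof}

\begin{remark}[The bound $2K^C$]\label{rem:smallK}
The number of translates in Theorem~\ref{thm:main} can be replaced by $2K^{67}$. For $K\ge3/2$ this is immediate, since $2^{10}\le K^{18}$. For $K<3/2$, two translates suffice, by the following classical argument.

Shift $A$ by one of its samples, so that $0\in A$. Every $x=a+a'\in A+A$ satisfies
\[
|A\cap(A+x)|=|(A+a)\cap(A+a')|\ge2|A|-|A+A|>|A|/2.
\]
Hence, for $x,y\in A+A$, the sets $A+x$ and $A+y$ intersect, which means that $x+y\in A+A$. So $A+A=\vspan(A)$. With probability at least~$0.98$, Lemma~\ref{lem:localize} returns a subspace $U\le A+A$ with $|U|\ge\frac34|A|>\frac12|A+A|$, which forces $U=A+A$. We output a hyperplane of~$U$, or $\{0\}$ if $U=\{0\}$. This subspace has size at most~$|A|$, and two of its translates cover~$A$.
\end{remark}

\end{document}
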